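\documentclass[prd,twocolumn,amsmath,amsfonts,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newcommand{\dd}{{\rm d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\hz}{\hat{\mathbf{z}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Born-Infeld electrodynamics tightens the charged entropy bound above half a Born radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least area increase of a large Einstein-Born-Infeld black hole that absorbs a test body carrying a point charge $e$, with the electromagnetic nonlinearity treated exactly. For a body of rest energy $\En_0$ and radius $\R$, the generalized second law then gives $S\le 2\pi[\En_0\R-e^2\chi(\R/r_e)]$, where $r_e$ is the Born radius and $\chi$ is a universal function. The Bekenstein-Mayo bound corresponds to $\chi=1/2$. We prove that $\chi>1/2$ precisely when $\R>x_*r_e$, with $0.503<x_*<0.510$, and that $\chi\simeq1/2+0.378\,r_e/\R$ for large bodies, with the coefficient found in closed form. Above the threshold the nonlinearity therefore strengthens the Bekenstein-Mayo bound, which earlier analyses found to be violated. Those analyses use Maxwell's displacement field, and we show that it does not solve the nonlinear equations.
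\end{abstract}

\maketitle

\section{Introduction}

A horizon of area $A$ carries an entropy $A/4G$~\cite{Bek73}, in Gaussian units with $c=\hbar=k_B=1$. According to the generalized second law (GSL), a body that falls into a black hole cannot have more entropy than the hole gains. Bekenstein minimized this gain by lowering the body to the horizon before releasing it. He obtained $S\le2\pi\En_0\R$ for a body of rest energy $\En_0$ and radius $\R$~\cite{Bek81}. For a body of charge $e$, Zaslavskii proposed the refinement~\cite{Zas}
\begin{equation}\label{BM}
S\le 2\pi\left(\En_0\R-\frac{e^2}{2}\right),
\end{equation}
in which $\En_0$ includes the energy of the electric field. Bekenstein and Mayo~\cite{BM} and Hod~\cite{Hod} derived it from the GSL in Maxwell's theory. Linet argued that the result is the same for a wide class of static black holes~\cite{Linet99}.

Born-Infeld (BI) electrodynamics~\cite{BI} has a maximum field $\beta$, which gives a point charge $e>0$ a finite energy and a length scale $r_e=\sqrt{e/\beta}$. Falciano, Pe\~nafiel and Perez Bergliaffa lowered such a charge into a Schwarzschild black hole~\cite{FPB}. Falciano, Pe\~nafiel and Fabris~\cite{FPF} extended the analysis to the Einstein-Born-Infeld (EBI) black hole and arrived at
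\begin{equation}\label{FPF}
S\le2\pi\left[m\R+e^2\left(\pm\frac12+\frac{k}{\sqrt2}\frac{\R}{r_e}\right)\right].
\end{equation}
Here $m$ is the mass without the field and $k=\Gamma(1/4)^2/4\sqrt\pi\approx1.8541$. The upper sign refers to small $\beta$ (the deep BI regime) and the lower sign to large $\beta$ (the superficial regime). They concluded that \eqref{BM} is violated in both. Their method has since been applied to accelerated charges~\cite{PPB}. A recent study retains the conclusion and regards the exact self-energy as out of reach~\cite{PFF26}.

We solve the same problem by minimizing the field energy, which can be bounded from both sides without knowing the field. The main result is that the thought experiment yields
\begin{equation}\label{main}
S\le2\pi\left[\En_0\R-e^2\chi(\R/r_e)\right],
\end{equation}
for a universal function $\chi$ that exceeds $1/2$ if and only if $\R>x_*r_e$, where $0.503<x_*<0.510$. In that range \eqref{main} is stronger than \eqref{BM} and than both forms of \eqref{FPF}. We also find the leading behavior of $\chi$ for small and for large bodies. In the deep regime we obtain the area increase, and it contains no term $+e^2/2$.

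Section~\ref{sec:NLED} collects the properties of BI electrostatics that we need, and section~\ref{sec:BH} describes the black hole. In section~\ref{sec:charge} we study the energy of a charge near a horizon (theorem~\ref{thm:K}). In section~\ref{sec:lower} we compute the area increase (theorem~\ref{thm:area}) and deduce \eqref{main}. Section~\ref{sec:concl} discusses the scope of the result, and two longer proofs are given in the appendices.

\section{Born-Infeld electrostatics}\label{sec:NLED}

The BI energy density of a displacement field $\bD$ is $h/4\pi$, where
\begin{equation}\label{h}
h(\bD)=\beta^2(\gamma-1),\qquad \gamma=\sqrt{1+|\bD|^2/\beta^2}.
\end{equation}
The electric field is $\bE=\partial h/\partial\bD=\bD/\gamma$. A magnetic field adds nonnegative terms under the square root, so it plays no part in minimizing the energy.

In a static spacetime with lapse $N$ and spatial volume element $\dd V$, the Killing energy of the field is $(4\pi)^{-1}\int Nh\,\dd V$. The field equations are Gauss's law and
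\begin{equation}\label{curl}
\boldsymbol\nabla\times(N\bE)=0 .
\end{equation}
Equation \eqref{curl} is the condition for the energy to be stationary among fields that obey Gauss's law. Since $h$ is strictly convex, we define the electrostatic energy as the infimum over those fields. Variational formulations of this kind are standard in flat spacetime~\cite{Kie,BDP}. We shall never need the infimum to be attained.

Two inequalities are used repeatedly. For a background $\bD_0$, with corresponding $\bE_0$ and $\gamma_0$, let
\begin{equation}
\B(\bD_0;\bd)=h(\bD_0+\bd)-h(\bD_0)-\bE_0\cdot\bd .
\end{equation}
Convexity of $h$, the bound $|\bE|<\beta$ and concavity of the square root give
\begin{equation}\label{Bbounds}
0\le\B(\bD_0;\bd)\le\min\left\{2\beta|\bd|,\ \frac{|\bd|^2}{2\gamma_0}\right\}.
\end{equation}
Next, for any $\bD$ and any vector $\bE$ with $|\bE|\le\beta$, the Cauchy-Schwarz inequality gives
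\begin{equation}\label{Young}
\begin{gathered}
h(\bD)\ge\bD\cdot\bE-\mathcal L(\bE),\\
\mathcal L(\bE)=\beta^2\left(1-\sqrt{1-|\bE|^2/\beta^2}\right).
\end{gathered}
\end{equation}

In flat spacetime, the potential at distance $ur_e$ from a point charge is $(e/r_e)\phi_0(u)$, where
\begin{equation}
\phi_0(u)=\int_u^\infty\frac{\dd u'}{s(u')},\qquad s(u)=\sqrt{1+u^4},
\end{equation}
and $\phi_0(0)=k$. The field energy is $c_0e^2/r_e$. Using $(us)'=3s-2/s$ one finds
\begin{equation}
c_0=\int_0^\infty(s-u^2)\,\dd u=\frac{2k}{3}\approx1.23605 .
\end{equation}
The energy is thus two thirds of the charge times its potential. The factor one half used in~\cite{FPF} belongs to the linear theory. A body of mass $m$ that carries this charge has rest energy
\begin{equation}\label{E0}
\En_0=m+c_0\,e^2/r_e .
\end{equation}

\section{The black hole and its near-horizon region}\label{sec:BH}

The EBI black hole of charge $q$~\cite{GSP} has a radial displacement field $D_q=q/r^2$ and the metric
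\begin{gather}
\dd s^2=N^2\dd t^2-N^{-2}\dd r^2-r^2\dd\Omega^2,\\
N^2=1-\frac{2G}{r}\left[M-\int_r^\infty r'^2h(q/r'^2)\,\dd r'\right].
\end{gather}
In terms of the horizon radius $r_h$, its mass and surface gravity are
\begin{gather}
M(r_h,q)=\frac{r_h}{2G}+\int_{r_h}^\infty r^2h(q/r^2)\,\dd r,\label{mass}\\
\kappa r_h=G\frac{\partial M}{\partial r_h}=\frac12-Gr_h^2\,h(q/r_h^2).\label{kappa}
\end{gather}
We assume $\kappa>0$. Note that $N\dd V=r^2\dd r\,\dd\Omega$, so the integral in \eqref{mass} is the Killing energy of the exterior field.

The function $r^2h(q/r^2)$ is nonincreasing, and its derivative is at most $2rh$ in absolute value. Together with $(rN^2)'=1-2Gr^2h$, this gives $|(N^2)''|\le4/r^2$ outside the horizon. If $z$ is the proper distance from the horizon, then $\dd^2N/\dd z^2=N(N^2)''/2$, and so
\begin{equation}\label{Rindler}
N=\kappa z\left[1+\mathcal O(z^2/r_h^2)\right].
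\end{equation}

By the \emph{large black hole limit} we mean
\begin{equation}\label{limit}
r_h\to\infty,\qquad \frac{q}{\beta r_h^2}\to b\in\mathbb R ,
\end{equation}
with $\beta$ and the body fixed, $G$ bounded, and $\kappa r_h$ bounded away from zero. At fixed $G$, \eqref{kappa} forces $b=0$. This is the superficial regime, and it contains Schwarzschild and every fixed subextremal ratio $q/M$. A nonzero $b$ requires $G\beta^2r_h^2$ to stay bounded. It describes a horizon that lies within the nonlinear region of its own charge, and $|b|\gg1$ is the deep regime.

\section{A point charge near the horizon}\label{sec:charge}

In this section $e=\beta=1$, so that lengths are measured in units of $r_e$. Put the charge at $\br_0=x\hz$ in the Euclidean half-space $z>0$, and define
\begin{equation}\label{defK}
\K_b(x)=\inf\frac1{4\pi}\int_{z>0}z\,\B(b\hz;\bd)\,\dd V .
\end{equation}
The infimum is over locally integrable fields with $\boldsymbol\nabla\cdot\bd=4\pi\delta_{\br_0}$, whose flux is free to end on the horizon $z=0$. Appendix~\ref{app:limit} shows that it is enough to consider fields of bounded support. For $b=0$ we have $\B=h$. We then write $\bD$ for $\bd$ and $\K$ for $\K_0$, and set
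\begin{equation}\label{chi}
\chi(x)=c_0x-\K(x).
\end{equation}

Every trial field bounds $\K$ from above. Trial potentials bound it from below, as in the complementary principles of elasticity~\cite{PS}. Let $\phi$ be locally Lipschitz, vanish at $z=0$, and satisfy $|\boldsymbol\nabla\phi|\le z$. Using \eqref{Young} with $\bE=-\boldsymbol\nabla\phi/z$ and integrating by parts, we get
\begin{equation}\label{dual}
\K(x)\ge\phi(\br_0)-\frac1{4\pi}\int_{z>0}z\,\mathcal L(\bE)\,\dd V .
\end{equation}
No term arises at the horizon, because $|\phi|\le z^2/2$ and $z|\bD|$ is integrable for a finite-energy field of bounded support.

The calculations are simplest in the retarded coordinates of the accelerated charge, which are of Newman-Unti type~\cite{NU}. With $\rho$ the distance from the axis, replace $z$ by
\begin{equation}
y=\frac{z^2+\rho^2-x^2}{2x}.
\end{equation}
Let $\mathbf X$ be the point with cylindrical coordinates $(\rho,y)$ and the same azimuth. Write $\rho=u\sin\vt$ and $y=u\mu$, with $\mu=\cos\vt$, and put $a=1/x$. The charge is at $\mathbf X=0$. Since $z^2=(x+y)^2-u^2$, the half-space becomes the region $u(1-\mu)<x$, and
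\begin{equation}\label{measure}
z\,\dd V=x\,\dd^3X .
\end{equation}
For an axisymmetric field with no azimuthal component, the flux density $\bP$ in these coordinates is defined by $D_\rho=(z/x)P_\rho$ and $D_z=P_y-a\rho P_\rho$. Gauss's law becomes $\boldsymbol\nabla_X\cdot\bP=4\pi\delta(\mathbf X)$. In terms of the components $(P_u,P_\vt)$,
\begin{equation}\label{norm}
|\bD|^2=\bP\cdot\mathsf g\bP,\qquad
\mathsf g=\begin{pmatrix}1&au\sin\vt\\ au\sin\vt&1+2au\mu\end{pmatrix},
\end{equation}
with $\det\mathsf g=z^2/x^2$. For an axisymmetric potential $\phi=x\varphi$ we have
\begin{equation}
\bD\cdot\bE=-\bP\cdot\boldsymbol\nabla_X\varphi,\quad
|\bE|^2=\boldsymbol\nabla_X\varphi\cdot\mathsf g^{-1}\boldsymbol\nabla_X\varphi .
\end{equation}
The relation $\bE=\bD/\gamma$ therefore reads $-\boldsymbol\nabla_X\varphi=\mathsf g\bP/\gamma$.

Maxwell's solution, which is the near-horizon form of the Copson-Linet field~\cite{Copson,Linet76}, is now the Coulomb field $\bP=\mathbf X/u^3$. Indeed, it has $|\bD|=u^{-2}$ and $\mathsf g\bP=-\boldsymbol\nabla_X\varphi_M$, where
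\begin{equation}\label{phiM}
\varphi_M=\frac1u-a(1-\mu)
\end{equation}
vanishes on the horizon.

References~\cite{FPB,FPF,PPB,PFF26} rely on the statement that the BI displacement field equals Maxwell's. If that were so, \eqref{curl} would require $\gamma^{-1}\boldsymbol\nabla_X\varphi_M$ to be curl-free. But $\gamma=s/u^2$ depends only on $u$, while $\varphi_M$ also depends on $\vt$, so the curl is nonzero off the axis. The statement therefore fails already in the near-horizon geometry. The same obstruction is known for several charges in flat spacetime~\cite{Yang}.

Maxwell's field is still a valid trial field. The fraction of the sphere $|\mathbf X|=u$ that lies outside the horizon is $\min\{1,x/2u\}$, so its BI energy is
\begin{equation}\label{KM}
\K_M(x)=c_0x-x\int_{x/2}^\infty(s-u^2)\left(1-\frac{x}{2u}\right)\dd u .
\end{equation}
Since $0\le\frac12u^{-2}-(s-u^2)\le\frac18u^{-6}$, we have
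\begin{equation}\label{KMbound}
0\le\K_M(x)-\left(c_0x-\frac12\right)\le\frac{2}{15x^4}.
\end{equation}
This field would give $\chi\le1/2$. The true minimum behaves differently.

\begin{thm}\label{thm:K}
The functions $\K$ and $\chi$ have the following properties.

{\rm(i)} $\K$ is continuous and nondecreasing, and for all $x>0$
\begin{equation}\label{small}
\frac{x^2}{2}-\frac{\sqrt2-1}{6}\,x^4\le\K(x)\le\frac{x^2}{2}.
\end{equation}

{\rm(ii)} For $x\ge1.9$,
\begin{equation}\label{large}
\chi(x)\ge\frac12+\frac1{40x}-\frac{2}{15x^4}>\frac12 .
\end{equation}

{\rm(iii)} There is a number $x_*$, with $0.503<x_*<0.510$, such that $\chi(x)<1/2$ for $x<x_*$ and $\chi(x)>1/2$ for $x>x_*$.

{\rm(iv)} As $x\to\infty$,
\begin{gather}
\chi(x)=\frac12+\frac{c_1}{x}+\mathcal O(x^{-3/2}),\label{asym}\\
c_1=\frac{2k^3}{27}-\frac{\pi}{18k}\approx0.378 .\label{c1}
\end{gather}
\end{thm}

\textit{Proof.}--- (i) Send the whole flux to the horizon through a narrow cone. That is, take $\bD=(4\pi/\omega)(\br-\br_0)/|\br-\br_0|^3$ in a cone of solid angle $\omega$ around $-\hz$, and $\bD=0$ elsewhere. Since $h\le|\bD|$, the energy is at most the mean of $\int z\,\dd\ell$ over the rays of the cone. This mean tends to $x^2/2$ as $\omega\to0$.

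For the lower bound, let $\sigma(\br)$ be the infimum of $\int z\,\dd\ell$ over curves from $\br_0$ to $\br$, and take $\phi=\max\{x^2/2-\sigma,0\}$. Then $|\boldsymbol\nabla\phi|\le z$. Also $\phi=0$ on the horizon, because $\sigma\ge|z^2-x^2|/2$.

To locate the support of $\phi$, consider a curve of length $\ell$ that ends at height $z$. At arclength $t$ its height is at least $\max\{x-t,\,z-\ell+t,\,0\}$. Integration gives
\[
\int z\,\dd\ell\ge\frac{x^2+z^2}{2}-\frac14\max\{x+z-\ell,0\}^2 .
\]
Hence $\phi>0$ requires $|\br-\br_0|<x-(\sqrt2-1)z$, which is the spheroid
\[
\rho^2<2(\sqrt2-1)\,z\,(\sqrt2\,x-z).
\]
The integral of $z/4\pi$ over this spheroid is $(\sqrt2-1)x^4/6$. Since $\mathcal L\le1$, \eqref{dual} gives the lower bound in \eqref{small}.

Rescaling lengths by $x$, we can write $4\pi\K(x)=\inf\int z\,t^{-2}h(t\bD)\,\dd V$, with $t=x^{-2}$ and the charge at height one. The ratio $h(t\bD)/t^2$ is nonincreasing in $t$, and $h(t\bD)/t$ is nondecreasing. So $\K$ is nondecreasing and $\K/x^2$ is nonincreasing. With $\K\le x^2/2$ this gives, for $x'>x$,
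\begin{equation}\label{Lip}
0\le\K(x')-\K(x)\le\tfrac12(x'^2-x^2).
\end{equation}

(ii) Let $v(u)$ be a Lipschitz function that vanishes for $u\ge x/2$. The field
\begin{equation}\label{trial}
P_u=\frac{1+av\mu}{u^2},\qquad P_\vt=-\frac{av'\sin\vt}{2u}
\end{equation}
obeys Gauss's law. By \eqref{norm} it has $u^2\gamma=\sqrt{s^2+\Lambda}$, where
\begin{align}
\Lambda={}&2av\mu+a^2v^2\mu^2-a^2u^2v'(1+av\mu)\sin^2\vt\nonumber\\
&+\tfrac14a^2u^2v'^2(1+2au\mu)\sin^2\vt .\label{Lambda}
\end{align}
All spheres with $u<x/2$ lie outside the horizon. The energy of \eqref{trial} is therefore exactly
\begin{equation}\label{Ktrial}
\K_M(x)+x\int_0^\infty\big\langle\sqrt{s^2+\Lambda}-s\big\rangle\,\dd u ,
\end{equation}
where the brackets denote the average over the sphere. We have
\begin{equation}\label{Lav}
\langle\Lambda\rangle=\frac{a^2}{6}\left(2v^2+u^2v'^2-4u^2v'\right).
\end{equation}
Using $\sqrt{s^2+\Lambda}-s\le\Lambda/2s$ and $s\ge1$, we find
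\[
\K\le\K_M+\frac1{12x}\int_0^\infty\left(2v^2+u^2v'^2-\frac{4u^2v'}{s}\right)\dd u .
\]
Choose $v=-t\max\{u_0^2-u^2,0\}$ with $u_0=0.95$, which is allowed for $x\ge1.9$. The integral equals $\frac{28}{15}u_0^5t^2-4[s(u_0)-1]t$. Its minimum over $t$ is
\[
-\frac{15\,[s(u_0)-1]^2}{7u_0^5}\approx-0.3335<-\frac{3}{10}.
\]
Combining this with \eqref{KMbound} gives the first inequality of \eqref{large}. The second holds because $1.9^3>16/3$.

(iii) The upper bound in \eqref{small} gives $\chi\ge c_0x-x^2/2$. This exceeds $1/2$ between the roots $c_0\pm\sqrt{c_0^2-1}$, which are $0.5095\ldots$ and $1.9625\ldots$ Together with (ii), it follows that $\chi>1/2$ for all $x\ge0.510$. The lower bound in \eqref{small} gives $\chi(0.503)<0.4997$. Finally, by \eqref{Lip}, $\chi$ is continuous and strictly increasing on $(0,c_0)$, so it crosses $1/2$ exactly once.

Part (iv) is proved in appendix~\ref{app:asym}. \hfill$\square$

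The two ends of the range have simple interpretations. Close to the horizon, the flux behaves as a string of tension $e\beta$ stretched from the charge to the horizon, as is typical of strong BI fields~\cite{GHY}. Far from it, the term $c_1/x$ is the energy released as the nonlinear core sags under its own weight. An acceleration-dependent field mass is also known in the linear Bopp-Podolsky theory~\cite{Zayats}.

\section{Lowering the charged body}\label{sec:lower}

We use the model of~\cite{BM,FPB,FPF}. The body is a ball of mass $m\ge0$ and radius $\R$, with a point charge $e>0$ at its center. The charge $q$ of the hole may have either sign. The body and the change it causes in the field are treated as a test system on the initial metric. The lowering leaves $r_h$ and $q$ unchanged and brings the field to its lowest energy. The body is released with its center at $r=r_0$, a proper distance $l\ge\R$ from the horizon, and the hole absorbs all of the remaining energy.

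That energy is
\begin{equation}\label{Ekill}
\En=mN(r_0)+\inf\frac1{4\pi}\int N\left[h(\bD)-h(\bD_q)\right]\dd V .
\end{equation}
The fields $\bD$ obey Gauss's law and have flux $4\pi q$ through the spheres $r<r_0$. The angular integral is taken first. The final black hole has charge $Q=q+e$, and its horizon radius $r_f$ satisfies $M(r_f,Q)=M(r_h,q)+\En$.

It is convenient to expand around the \emph{final} field, $\bD=\bD_Q+\bd$. The flux of $\bd$ is $-4\pi e$ for $r<r_0$ and zero for $r>r_0$. Write
\[
h(\bD)-h(\bD_q)=\left[h(\bD_Q)-h(\bD_q)\right]+\bE_Q\cdot\bd+\B(\bD_Q;\bd).
\]
By \eqref{mass}, the first term contributes $M(r_h,Q)-M(r_h,q)$ to $\En$. The second depends only on the flux of $\bd$. We obtain, with no expansion in $e$ or $\beta$,
\begin{gather}
M(r_f,Q)-M(r_h,Q)=mN(r_0)+\Delta,\label{exact}\\
\Delta=W-e\int_{r_h}^{r_0}E_Q\,\dd r,\label{Delta}\\
W=\inf\frac1{4\pi}\int N\,\B(\bD_Q;\bd)\,\dd V .\label{W}
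\end{gather}

\begin{thm}\label{thm:area}
For every nonextremal EBI black hole and every release point,
\begin{equation}\label{global}
|\Delta|\le e\beta\,(r_0-r_h).
\end{equation}
In the large black hole limit \eqref{limit}, the area increase satisfies
\begin{equation}\label{area}
\frac{\delta A}{8\pi G}\to ml-\frac{b}{\sqrt{1+b^2}}\frac{e\beta l^2}{2}+e^2\K_b(l/r_e).
\end{equation}
Moreover, $0\le\K_b(x)\le2x\,(1+b^2)^{-1/4}$.
\end{thm}

\textit{Proof.}--- Since $W\ge0$ and $|E_Q|<\beta$, we have $\Delta\ge-e\beta(r_0-r_h)$. For the opposite inequality, let $\bd$ carry its flux from the charge to the horizon along a narrow bundle of curves around the radial segment. Now use $h(\bD_Q+\bd)-h(\bD_Q)\le\beta|\bd|$, together with $N\dd\ell=\dd r$ on that segment. Shrinking the bundle gives \eqref{global}.

In the limit \eqref{limit}, $W/\kappa\to e^2\K_b(l/r_e)$ by appendix~\ref{app:limit}. The other two terms on the right of \eqref{exact} follow from \eqref{Rindler} and $\dd r=N\dd z$. So the right side of \eqref{exact}, divided by $\kappa$, tends to the right side of \eqref{area}.

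It remains to convert mass into area. From \eqref{h} we have $|\bE|^2\le2h$, and then \eqref{kappa} gives $|E_q(r_h)|\le1/(\sqrt G\,r_h)$. By \eqref{Bbounds},
\[
Gr_h^2\left|h(Q/r_h^2)-h(q/r_h^2)\right|\le\frac{\sqrt G\,e}{r_h}+\frac{Ge^2}{2r_h^2}\to0 .
\]
With the derivative bound stated above \eqref{Rindler}, this implies $G\,\partial_rM(r,Q)=\kappa r_h[1+o(1)]$ whenever $r/r_h\to1$. Hence $r_f-r_h=\mathcal O(G/r_h)$, and the left side of \eqref{exact} is $\kappa\,\delta A\,[1+o(1)]/8\pi G$. This proves \eqref{area}.

For the last statement, use Maxwell's field as $\bd$ in \eqref{defK}. By \eqref{Bbounds} and \eqref{measure}, with $\gamma_0=\sqrt{1+b^2}$,
\[
\K_b(x)\le x\int_0^\infty\min\left\{2,\frac1{2\gamma_0u^2}\right\}\dd u=\frac{2x}{\sqrt{\gamma_0}} .
\]
This completes the proof. \hfill$\square$

Take first a large black hole at fixed $G$, so that $b=0$. By theorem~\ref{thm:K}(i), the right side of \eqref{area} is nondecreasing in $l$. The body is therefore not repelled, and the least area increase occurs at $l=\R$. The GSL requires $S\le\delta A/4G$, which gives
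\begin{align}
S&\le2\pi\left[m\R+e^2\K(\R/r_e)\right]\nonumber\\
&=2\pi\left[\En_0\R-e^2\chi(\R/r_e)\right].\label{bound}
\end{align}
This is \eqref{main}. It depends on neither $M$ nor $q$. Because \eqref{area} gives the limit itself, this process cannot yield a stronger bound.

Theorem~\ref{thm:K} makes the bound explicit. For every $\R$,
\begin{equation}\label{tube}
S\le2\pi\left(m\R+\tfrac12e\beta\R^2\right),
\end{equation}
and for $\R\le r_e/2$ the charge term here exceeds the exact one by less than $4\%$. For $\R\gg r_e$,
\begin{equation}
S\le2\pi\left[\En_0\R-\frac{e^2}{2}-c_1\frac{e^2r_e}{\R}+\cdots\right],
\end{equation}
so \eqref{BM} is recovered in the Maxwell limit. The improvement over \eqref{BM} is substantial at intermediate sizes. At $\R=c_0r_e$, for instance, $\chi\ge c_0^2/2>0.76$.

For $\R<x_*r_e$ the process does not imply \eqref{BM}. Some such failure is unavoidable, since the right side of \eqref{BM} is negative for $m=0$ and $\R<r_e/2c_0\approx0.40\,r_e$. The right side of \eqref{bound} is never negative.

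We now compare with \eqref{FPF}, writing $x=\R/r_e$. Its slope $k/\sqrt2\approx1.311$ exceeds $c_0$, and $\K\le c_0x$ by \eqref{KM}. So \eqref{bound} is stronger than the deep bound for every $x$. It is stronger than the superficial bound for all $x>x_*$, by a margin that grows linearly in $x$. For $x\le0.45$, \eqref{small} shows that the superficial bound lies below the least entropy gain of the hole, so it does not follow from the process.

The term proportional to $\sqrt\beta$ in \eqref{FPF} was read in~\cite{FPF} as a large violation of \eqref{BM}. The corresponding term of \eqref{bound} is just $2\pi\R$ times the flat-space field energy. It is already part of $\En_0$ in \eqref{BM}.

In the deep regime, theorem~\ref{thm:area} shows that $\K_b\to0$ as $|b|\to\infty$. Taking this limit in \eqref{area} gives
\begin{equation}\label{deep}
\frac{\delta A}{8\pi G}\to ml-\operatorname{sgn}(q)\,\frac{e\beta l^2}{2}.
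\end{equation}
There is no term $+e^2/2$. This can also be seen at finite $r_h$: by \eqref{global}, the whole electromagnetic contribution $\Delta$ vanishes as $\beta\to0$. The second term of \eqref{area} is the work done by the field of the hole, whose Maxwell counterpart was studied by Hod~\cite{Hodrev}. For $b>0$ it is repulsive, and \eqref{area} bounds the entropy only if the body is in fact captured. We do not analyze that condition here.

\section{Conclusion}\label{sec:concl}

We have found the least area increase caused by a BI point charge lowered into a large EBI black hole, for any strength of the field at the horizon. At fixed $G$ it leads to the entropy bound \eqref{bound}, which is optimal for this process and has the correct Maxwell limit. The bound does depend on the dynamics, as was anticipated in~\cite{FPB,FPF}. For bodies larger than about half a Born radius, however, the dependence has the opposite sign, and BI electrodynamics strengthens \eqref{BM}.

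The difference comes from Faraday's law. Maxwell's displacement field does not satisfy it in BI theory, and the field lowers its energy by rearranging its flux. By \eqref{KMbound} and \eqref{asym}, this effect is of order $r_e/\R$, whereas evaluating the BI energy on Maxwell's field gives a correction of order at most $(r_e/\R)^4$, with the other sign.

Theorems~\ref{thm:K} and~\ref{thm:area} are exact statements about the test-body model. The step from area to entropy has the same status as in~\cite{Bek81,BM,FPF}. It assumes the GSL and neglects quantum effects such as thermal buoyancy~\cite{UW} and pair creation. We have no closed form for $\chi$ at intermediate sizes, and extended charge distributions, spin and gravitational backreaction remain to be included.

\appendix

\section{The near-horizon limit}\label{app:limit}

We set $e=\beta=1$ and abbreviate $\B(\bd)=\B(b\hz;\bd)$. Along a unit vector $\mathbf n$, the ratio $\B(\bD_0;t\mathbf n)/\min\{t^2,t\}$ is positive. It has the positive limits $\frac12\partial^2h(\bD_0)(\mathbf n,\mathbf n)$ as $t\to0$ and $1-\bE_0\cdot\mathbf n$ as $t\to\infty$, locally uniformly in $\bD_0$ and $\mathbf n$. Two facts follow by compactness:

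(a) $\B(\bd)$ lies between constant multiples of $\min\{|\bd|^2,|\bd|\}$.

(b) If $\bD_0\to b\hz$ and a matrix $T$ tends to the identity, then $\B(\bD_0;T\bd)/\B(\bd)\to1$ uniformly in $\bd\neq0$.

Let $\K^L$ be the infimum \eqref{defK} taken on the half-ball $|\br|<L$, with no boundary condition. Let $\K^c$ be the infimum over fields of bounded support, which is finite because of the cone field. Clearly $\K^L\le\K_b\le\K^c$. We claim that
\begin{equation}\label{loc}
\sup_L\K^L=\K_b=\K^c .
\end{equation}

The proof is a standard slicing argument. Take $L=2^{n+1}x$ and a field $\bd$ on the half-ball with energy at most $\K^L+1/n$. One of the $n$ shells $2^jx<|\br|<2^{j+1}x$, with $1\le j\le n$, carries energy $\mathcal O(1/n)$. Let $\eta$ decrease smoothly from $1$ to $0$ across that shell, with $z|\boldsymbol\nabla\eta|\le C$. Define
\[
\tilde\bd=\eta\bd+f\hz,\qquad f=\int_z^\infty\bd\cdot\boldsymbol\nabla\eta\;\dd z' .
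\]
This field obeys Gauss's law and has bounded support.

Split $\bd=\bd_1+\bd_2$ according to whether $|\bd|>1$ or $|\bd|\le1$, and split $f=f_1+f_2$ correspondingly. Fubini's theorem and Hardy's inequality in $z$ give
\begin{align*}
\int z|f_1|\,\dd V&\le\frac12\int z^2|\bd_1||\boldsymbol\nabla\eta|\,\dd V,\\
\int zf_2^2\,\dd V&\le\int z^3|\bd_2|^2|\boldsymbol\nabla\eta|^2\,\dd V .
\end{align*}
By (a), both right sides are $\mathcal O(1/n)$. For $0<\epsilon<1$, convexity and (a) give
\[
\B(\tilde\bd)\le(1-\epsilon)\,\B\!\left(\frac{\bd}{1-\epsilon}\right)+\frac{C}{\epsilon}\left(|f_1|+f_2^2\right),
\]
where $\bd$ is taken to be zero outside the half-ball. We integrate, let $n\to\infty$, and then let $\epsilon\to0$ using (b). This yields $\K^c\le\sup_L\K^L$ and proves \eqref{loc}.

On the black hole, use as coordinates the proper distance $z$ and normal coordinates on the horizon centered below the charge. In the limit \eqref{limit}, the following hold uniformly on every fixed half-ball: the spatial metric tends to the Euclidean one, $N/\kappa z\to1$, and $\bD_Q\to b\hz$. Identify fields in the two geometries through their flux two-forms. This preserves Gauss's law, and by (b) it changes the energy on the half-ball, divided by $\kappa$, by a factor $1+o(1)$.

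Since $\B\ge0$, restricting any field in \eqref{W} to the half-ball gives $\liminf W/\kappa\ge\K^L$ for every $L$. Conversely, a Euclidean field of bounded support defines a field on a large black hole with no flux through the spheres $r>r_0$. That field is admissible in \eqref{W}, so $\limsup W/\kappa\le\K^c$. By \eqref{loc}, $W/\kappa\to\K_b$.

\section{Expansion for large bodies}\label{app:asym}

We prove theorem~\ref{thm:K}(iv) by constructing a field and a potential whose bounds agree up to $\mathcal O(x^{-3/2})$. Constants are independent of $a=1/x$, which is taken small.

\textit{The field.}--- Suppose that $v$ and $(1+u)v'$ are $\mathcal O(1/(1+u))$, and that $v$ vanishes for $u\ge x/3$. Then \eqref{Lambda} gives $\Lambda=2av\mu+\mathcal O(a^2)$ uniformly. Insert in \eqref{Ktrial} the expansion
\[
\sqrt{s^2+\Lambda}-s=\frac{\Lambda}{2s}-\frac{\Lambda^2}{8s^3}+\mathcal O\!\left(\frac{|\Lambda|^3}{s^5}\right).
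\]
With \eqref{Lav}, the energy becomes $\K_M+aJ[v]+\mathcal O(a^2)$, where
\begin{equation}
J[v]=\frac1{12}\int_0^\infty\left(\frac{u^2v'^2}{s}+\frac{2u^4v^2}{s^3}-\frac{4u^2v'}{s}\right)\dd u .
\end{equation}
The Euler-Lagrange equation of $J$ can be written as
\begin{equation}\label{EL}
p=\frac{u^2}{s}\left(1-\frac{v'}{2}\right),\qquad p'=-\frac{u^4v}{s^3}.
\end{equation}
Direct differentiation shows that it is solved by
\begin{equation}\label{sol}
v=\frac wu,\quad p=u\phi_0+\frac{w}{2s},\quad w=2\int_0^u(u'-s\phi_0)\,\dd u' .
\end{equation}
From now on $v$ denotes this solution. It is smooth at $u=0$, where $p=\mathcal O(u^5)$. At large $u$ we have $s\phi_0-u=\mathcal O(u^{-3})$, and hence $v=\mathcal O(u^{-1})$, $v'=\mathcal O(u^{-2})$, $p-1=\mathcal O(u^{-2})$ and $p'=\mathcal O(u^{-3})$.

Multiply the second equation of \eqref{EL} by $v$ and integrate. The boundary term $pv$ vanishes at both ends, and we find that $J[v]$ is minus its own quadratic part. The first two terms in the integrand of $J$ add up to $w'^2/s-(w^2/us)'$. Therefore $J[v]=-c_1$, with
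\begin{equation}
c_1=\frac13\int_0^\infty\frac{(s\phi_0-u)^2}{s}\,\dd u .
\end{equation}
The integrand is the derivative of
\[
\frac13us\phi_0^2-\frac29\phi_0^3-\frac23u^2\phi_0+\frac13\int_0^u\frac{u'^2}{s}\,\dd u' .
\]
In addition,
\[
\int_0^\infty\left(\frac{u^2}{s}-1\right)\dd u=-\int_0^\infty\frac{2u^2}{s^3}\,\dd u=-\frac{\Gamma(3/4)^2}{\sqrt\pi},
\]
and the last expression equals $-\pi/2k$. This gives the value \eqref{c1}.

Let $\eta$ be a fixed smooth function of $au$, equal to $1$ for $u\le x/4$ and to $0$ for $u\ge x/3$. Our trial field is \eqref{trial} with $\eta v$ in place of $v$. Since $J[\eta v]=J[v]+\mathcal O(a)$, \eqref{KMbound} shows that its energy is
\begin{equation}\label{upper}
c_0x-\frac12-\frac{c_1}{x}+\mathcal O(x^{-2}).
\end{equation}

\textit{The potential.}--- Take
\begin{equation}
\varphi=\varphi_M+\eta\left[\phi_0-\frac1u+a(p-1)\mu\right],
\end{equation}
which vanishes on the horizon. Let $\bE$ be its field, and let $\bE_*=\bD/\gamma$ be computed from the trial field. We claim that
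\begin{equation}\label{close}
|\bE-\bE_*|\le Ca^2/s
\end{equation}
everywhere. For $u\le x/3$ the matrices $\mathsf g$ and $\mathsf g^{-1}$ are bounded, so it suffices to compare $-\boldsymbol\nabla_X\varphi$ with $\mathsf g\bP/\gamma$.

For $u\le x/4$ we have $\varphi=\phi_0-a+ap\mu$, and \eqref{EL} gives
\[
-\boldsymbol\nabla_X\varphi=\frac1s\left(1+\frac{au^4v\mu}{s^2},\ au\Big(1-\frac{v'}2\Big)\sin\vt\right).
\]
On the other hand,
\begin{gather*}
u^2\mathsf g\bP=\left(1+av\mu,\ au\Big(1-\frac{v'}2\Big)\sin\vt\right)+\mathcal O(a^2),\\
\frac1{u^2\gamma}=\frac1s\left[1-\frac{av\mu}{s^2}+\mathcal O(a^2)\right].
\end{gather*}
The product of these two expressions agrees with $-\boldsymbol\nabla_X\varphi$ up to $\mathcal O(a^2/s)$. For $x/4\le u\le x/3$, both vectors equal $-\boldsymbol\nabla_X\varphi_M+\mathcal O(a^4)$. For $u\ge x/3$ we have $\bE=\bD$, so the difference is $\mathcal O(u^{-6})$. This proves \eqref{close}.

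Since $|\bE_*|<1$, dividing $\varphi$ by $1+Ca^2$ makes $|\bE|\le1$. The estimate \eqref{close} survives with a larger constant, because $|\bE|=\mathcal O(1/s)$. The rescaled potential is admissible in \eqref{dual}.

\textit{The gap.}--- At infinity $\bP=\mathcal O(u^{-2})$ and $\varphi=\mathcal O(u^{-1})$, so that $\int\bD\cdot\bE\,\dd^3X=4\pi\varphi(0)$. The energy of the trial field therefore exceeds the lower bound \eqref{dual} by $(x/4\pi)\int\mathcal G\,\dd^3X$, where
\begin{align*}
\mathcal G&=\gamma-\sqrt{1-|\bE|^2}-\bD\cdot\bE\\
&=\frac\gamma2\left[|\bE-\bE_*|^2+\left(\sqrt{1-|\bE|^2}-\gamma^{-1}\right)^2\right].
\end{align*}
Here $\gamma$ is comparable to $s/u^2$.

The first form of $\mathcal G$ gives $\mathcal G\le\gamma^{-1}+|\bD||\bE-\bE_*|$. The region $u<a^{1/2}$ thus contributes at most
\[
C\int_0^{a^{1/2}}(u^4+a^2)\,\dd u=\mathcal O(a^{5/2})
\]
to $\int\mathcal G\,\dd^3X$. In the second form we use $|\sqrt{1-|\bE|^2}-\gamma^{-1}|\le2\gamma|\bE-\bE_*|$, which gives $\mathcal G\le\frac52\gamma^3|\bE-\bE_*|^2$. The region $u>a^{1/2}$ thus contributes at most
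\[
Ca^4\int_{a^{1/2}}^\infty\frac{s}{u^4}\,\dd u=\mathcal O(a^{5/2}).
\]
Hence $\K(x)$ differs from \eqref{upper} by $\mathcal O(x^{-3/2})$, which is \eqref{asym}. \hfill$\square$

\end{document}
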